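\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Cb}{\mathbb C}
\newcommand{\Zb}{\mathbb Z}
\newcommand{\Ub}{\mathbb U}
\newcommand{\gf}{\mathfrak g}
\newcommand{\tf}{\mathfrak t}
\newcommand{\zf}{\mathfrak z}
\newcommand{\sfr}{\mathfrak s}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{A short proof of T-duality for Langlands dual groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Daenzer and van Erp proved that a reductive group of type ADE and its Langlands dual, equipped with their Cartan 3-forms, are T-dual. We derive their theorem by expanding the cube of a difference of two matrices of 1-forms. One argument covers compact and complex groups, with arbitrary center.
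\end{abstract}
\maketitle

\section{Introduction}

\noindent The subject of this note is the following question:
\begin{center}
\emph{What makes the Cartan 3-forms of Langlands dual groups T-dual?}
\end{center}

To explain it, let $G$ be a connected reductive group, compact or complex, with maximal torus $T$. Its Langlands dual $G^\vee$ contains the dual torus $T^\vee$ as a maximal torus. If all simple factors of $G$ have type A, D or E, then $G/T$ and $G^\vee/T^\vee$ can be identified, so the two groups are principal torus bundles over one manifold $M$. Each carries its Cartan 3-form. On $G$ this is the left invariant form
\begin{equation}\label{E:H}
H(X,Y,Z)=-\frac1{4\pi^2}K(X,[Y,Z]),\qquad X,Y,Z\in\gf,
\end{equation}
where $K$ is the Killing form and the normalization is that of \cite[\S4]{DvE}. A T-duality between the two bundles is an invariant primitive of $H-H^\vee$ on $G\times_MG^\vee$ that is integral and nondegenerate along the fibers.

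\begin{thm}[Main Theorem; Daenzer--van Erp \cite{DvE}]\label{T:Intro}
Let $G$ be a connected compact Lie group or a connected complex reductive group, all of whose simple factors have type A, D or E. Then $(G\to G/T,H)$ and $(G^\vee\to G^\vee/T^\vee,H^\vee)$ are T-dual.
\end{thm}

\vskip6pt
\noindent\textbf{Interpretation.}
Our answer to the question is that the stabilizers of the points of $M$ are abelian. Both groups cover the same matrix group. Pulling back its right invariant Maurer--Cartan form gives two matrices of 1-forms, $a$ and $b$, on $G\times_MG^\vee$. They describe the same infinitesimal motion of a point of $M$, so $a-b$ takes values in the Lie algebra of the stabilizer of that point. Hence $(a-b)^2=0$, and
\[
0=\tr(a-b)^3=\tr a^3-\tr b^3-3\,d\tr(ab).
\]
Up to a constant factor, this is the required relation between the Cartan forms. Along a fiber, $a$ and $b$ are diagonal, which makes integrality and nondegeneracy immediate.

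\vskip6pt
\noindent\textbf{T-duality and Lie groups in the literature.}
The proof in \cite{DvE} begins with a semisimple compact group and an isomorphism of Lie algebras that matches coroots. It obtains nondegeneracy from the Weyl group and the formula for the angle between roots, and compares the 3-forms on triples of root vectors and coroots. The center and the complex groups are then treated in two further steps. The proof below needs none of these steps, and Remark \ref{R:Same} shows that it recovers the same dualizing form.

Bunke and Nikolaus \cite{BN} established a topological T-duality for semisimple compact groups without factors of type B or C. Their twist is specified through the Serre spectral sequence, and Mathai and Rosenberg \cite{MR} made it explicit. That notion of duality is stronger than the one in Theorem \ref{T:Intro} and yields isomorphisms in twisted K-theory, about which we claim nothing. Cavalcanti and Gualtieri \cite[Example 2.4]{CG} observed that a semisimple group with its Cartan form is self-dual along a circle subgroup.

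The identity displayed above is a case of the Polyakov--Wiegmann formula \cite{PW}. That formula has long been used to study abelian duality of Wess--Zumino--Witten models \cite{AABL,Gab}. The closest precedent for our use of it is \cite[\S3.3]{FSW}, where Fuchs, Schweigert and Waldorf trivialize the difference of two Cartan forms on a biconjugacy class in $G\times G$. What this note adds is the observation that, with right invariant forms and a common matrix quotient of $G$ and $G^\vee$, the whole of Theorem \ref{T:Intro} follows at once. We prove the case of the formula that we use.

\vskip6pt
\noindent\textbf{Outline.}
Sections \ref{S:Langlands} and \ref{S:T} contain definitions and textbook facts. All proofs are in Section \ref{S:Main}.

\section{Langlands duality}\label{S:Langlands}

\subsection{Reductive Lie groups}
By a \emph{reductive group} we mean either a connected compact Lie group or a connected complex reductive group. We put $\Ub=U(1)$ in the first case and $\Ub=\Cb^\times$ in the second, and a \emph{torus} is a group isomorphic to some $\Ub^n$. In the complex case, all homomorphisms and differential forms are holomorphic, and linear algebra is over $\Cb$.

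We use the following standard facts about a reductive group $G$ with maximal torus $T$; see \cite{Bou,Kna,Spr}.
\begin{enumerate}
\item[(A)] The center $Z(G)$ lies in $T$. If $\zf$ is its Lie algebra, then $\gf=[\gf,\gf]\oplus\zf$ and $[\gf,\gf]$ is semisimple. The quotient $G/[G,G]$ is a torus with Lie algebra $\gf/[\gf,\gf]\simeq\zf$. Its dimension is $\dim T$ minus the rank of the root system.
\item[(B)] The adjoint group $G/Z(G)$ acts faithfully on its Lie algebra $[\gf,\gf]$. Among groups of the same kind, compact or complex, it is determined up to isomorphism by the Cartan matrix. Its maximal tori are conjugate, and $T/Z(G)$ is one of them.
\end{enumerate}

\subsection{The dual group}
The root datum of $(G,T)$ consists of the dual lattices $\Hom(T,\Ub)$ and $\Hom(\Ub,T)$, with the roots in the first and the coroots in the second. The \emph{Langlands dual} $(G^\vee,T^\vee)$ is the reductive group of the same kind whose root datum has these two halves exchanged. In particular, $T^\vee$ is the torus dual to $T$, and the Cartan matrix of $G^\vee$ is the transpose of that of $G$. We say that $G$ is of \emph{ADE-type} if every simple factor of $[\gf,\gf]$ has type A, D or E. In that case the Cartan matrix is symmetric.

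\section{T-duality}\label{S:T}

We adopt the definitions of \cite[\S3]{DvE}. Tori act on principal bundles from the right.

\begin{defn}
An \textbf{NS-flux} on a principal $T$-bundle is a closed $T$-invariant 3-form on the total space whose periods are integers.
\end{defn}

\begin{defn}\label{D:T}
Let $P\to M$ be a principal $T$-bundle and $P^\vee\to M$ a principal $T^\vee$-bundle, with NS-fluxes $H$ and $H^\vee$. Let $\pi$ and $\pi^\vee$ be the projections of $P\times_MP^\vee$ to its factors. The two bundles are \textbf{T-dual} if $P\times_MP^\vee$ carries a $T\times T^\vee$-invariant 2-form $F$, called a \textbf{dualizing form}, such that:
\begin{enumerate}
\item $dF=\pi^*H-(\pi^\vee)^*H^\vee$;
\item the restriction of $F$ to each fiber $P_m\times P^\vee_m$ has integer periods;
\item $F$ pairs the vertical tangent spaces of $P$ and $P^\vee$ nondegenerately.
\end{enumerate}
\end{defn}

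We will compute with matrices of differential forms, multiplied using the wedge product, with the convention $(\xi\wedge\eta)(X,Y)=\xi(X)\eta(Y)-\xi(Y)\eta(X)$. Two rules suffice. For matrices $\omega$ and $\eta$ of forms of degrees $p$ and $q$,
\begin{equation}\label{E:cyclic}
\tr(\omega\eta)=(-1)^{pq}\tr(\eta\omega).
\end{equation}
For a map $u$ into $GL_N(\Cb)$, the formula $d(u^{-1})=-u^{-1}du\,u^{-1}$ shows that
\begin{equation}\label{E:MC}
a=du\,u^{-1}\quad\text{satisfies}\quad da=a^2.
\end{equation}

\section{T-duality for Langlands dual groups}\label{S:Main}

\noindent\textbf{Notation:} From now on $G$ is a reductive group of ADE-type, and $T$ is any maximal torus in $G$.

\begin{lem}\label{L:Matrix}
There exist a reductive group $L\subset GL_N(\Cb)$, a torus $S\subset L$ consisting of diagonal matrices, and covering homomorphisms
\[
G\xrightarrow{\ \rho\ }L\xleftarrow{\ \rho^\vee\ }G^\vee
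\]
such that $\rho^{-1}(S)=T$ and $(\rho^\vee)^{-1}(S)=T^\vee$. Moreover,
\begin{equation}\label{E:Killing}
K(X,[Y,Z])=\tr\big(\rho_*X\,[\rho_*Y,\rho_*Z]\big),\qquad X,Y,Z\in\gf,
\end{equation}
and likewise for $G^\vee$ and $\rho^\vee$.
\end{lem}

\begin{proof}
The two groups have the same Cartan matrix. By (B), we may identify their adjoint groups with one group $A$ in such a way that $T$ and $T^\vee$ have the same image $T_A$. Realize $A$ as a matrix group by its complex adjoint representation, in a basis of weight vectors for $T_A$. By (A), the tori $G/[G,G]$ and $G^\vee/[G^\vee,G^\vee]$ have the same dimension $r$. Identify each with the group $\Ub^r$ of diagonal $r\times r$ matrices. Form the block diagonal groups
\[
L=A\times\Ub^r,\qquad S=T_A\times\Ub^r,
\]
and let $\rho$ and $\rho^\vee$ be given by the quotient maps to the two factors.

The differential $\rho_*$ is bijective because $\gf=[\gf,\gf]\oplus\zf$. As $L$ is connected, $\rho$ is a covering. We have $\rho^{-1}(S)=T$ because $Z(G)\subset T$. Finally, the first block of $\rho_*X$ represents $\ad X$ on $[\gf,\gf]$, and the second block of a commutator is zero. This gives \eqref{E:Killing}. The same reasoning applies to $\rho^\vee$.
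\end{proof}

The maps $\rho$ and $\rho^\vee$ thus identify both $G/T$ and $G^\vee/T^\vee$ with $M:=L/S$. They also identify both $\tf$ and $\tf^\vee$ with the Lie algebra $\sfr$ of $S$.

\begin{lem}\label{L:Flux}
The Cartan form of $G$ is $H=-\frac1{12\pi^2}\tr(d\rho\,\rho^{-1})^3$, and it is an NS-flux. The same holds for $H^\vee$ and $\rho^\vee$.
\end{lem}

\begin{proof}
Let $\sigma=\tr(dg\,g^{-1})^3$ on $GL_N(\Cb)$. This form is right invariant, and at the identity $\sigma(X,Y,Z)=3\tr(X[Y,Z])$. The form $H$ is also right invariant, because \eqref{E:H} is invariant under the adjoint action. So \eqref{E:Killing} gives $H=-\frac1{12\pi^2}\rho^*\sigma$.

By \eqref{E:MC} and \eqref{E:cyclic}, $d\sigma=\tr(dg\,g^{-1})^4=0$. Recall that $H_3(GL_N(\Cb);\Zb)$ is generated by the standard $SU(2)$ if $N\ge2$, and vanishes otherwise. View $SU(2)$ as the sphere of unit quaternions, of volume $2\pi^2$. Since $\sigma(\mathbf i,\mathbf j,\mathbf k)=-12$, the periods of $\sigma$ lie in $24\pi^2\Zb$. Hence those of $H$ are integers.
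\end{proof}

\subsection{A trace 2-form}
The fiber product of the two bundles is
\[
G\times_MG^\vee=\{(g,g')\in G\times G^\vee:\ \rho(g)^{-1}\rho^\vee(g')\in S\}.
\]
On it we have the matrix valued functions $u=\rho\circ\pi$ and $v=\rho^\vee\circ\pi^\vee$. They are related by $v=us$, where $s$ takes values in $S$.

\begin{defn}\label{D:F}
With $a=du\,u^{-1}$ and $b=dv\,v^{-1}$, the \textbf{trace 2-form} on $G\times_MG^\vee$ is
\[
F=-\frac1{4\pi^2}\tr(ab).
\]
\end{defn}

In the compact case $F$ is real, since $a$ and $b$ take values in the Lie algebra of $L$, whose elements are skew-Hermitian for an invariant inner product.

\subsection{T-duality between Langlands dual groups}
The next statement contains Theorem \ref{T:Intro}.

\begin{thm}\label{T:Main}
The trace 2-form is a dualizing form for $(G\to M,H)$ and $(G^\vee\to M,H^\vee)$.
\end{thm}

\begin{proof}
An element of $T\times T^\vee$ multiplies $u$ and $v$ on the right by constant matrices. It therefore preserves $a$, $b$ and $F$. We check the three conditions of Definition \ref{D:T}.

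(1) Differentiating $v=us$ gives
\begin{equation}\label{E:diff}
b-a=u\,(ds\,s^{-1})\,u^{-1}.
\end{equation}
A diagonal matrix of 1-forms has square zero, so $(a-b)^2=0$. By \eqref{E:cyclic} and \eqref{E:MC},
\begin{align*}
0=\tr(a-b)^3&=\tr a^3-\tr b^3-3\tr(a^2b-ab^2)\\
&=\tr a^3-\tr b^3-3\,d\tr(ab).
\end{align*}
Multiplying by $-1/12\pi^2$ and using Lemma \ref{L:Flux}, we get $dF=\pi^*H-(\pi^\vee)^*H^\vee$.

(2) Given $m=xS\in M$, choose $g$ and $g'$ with $\rho(g)=\rho^\vee(g')=x$. Parametrize the fiber over $m$ by $(t,t')\mapsto(gt,g't')$. There we have
\[
u=x\diag(\lambda_1,\dots,\lambda_N),\qquad v=x\diag(\mu_1,\dots,\mu_N),
\]
where the $\lambda_j$ are characters of $T$ and the $\mu_j$ are characters of $T^\vee$. The constant $x$ cancels in the trace, so on the fiber
\begin{equation}\label{E:fiber}
F=\sum_{j=1}^N\frac{d\lambda_j}{2\pi i\,\lambda_j}\wedge\frac{d\mu_j}{2\pi i\,\mu_j}.
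\end{equation}
Each factor is a closed 1-form whose periods are winding numbers. Hence \eqref{E:fiber} has integer periods.

(3) By \eqref{E:fiber}, the pairing of $\tf\simeq\sfr$ with $\tf^\vee\simeq\sfr$ is $(X,Y)\mapsto-\frac1{4\pi^2}\tr(XY)$. The unit circles in the factors of $S\simeq\Ub^n$ provide a basis of $\sfr$ consisting of purely imaginary diagonal matrices. In this basis the Gram matrix of the pairing is positive definite, so the pairing is nondegenerate.
\end{proof}

\begin{rem}\label{R:Same}
Suppose that $G$ is semisimple and that the adjoint groups are identified as in \cite{DvE}, so that each root $\alpha$ corresponds to its dual root $\alpha^\vee$. Put $\theta=u^{-1}du$ and $\theta'=v^{-1}dv=s^{-1}\theta s+s^{-1}ds$. Since $\tr a^2=0$, formula \eqref{E:diff} gives
\[
\tr(ab)=\tr(\theta\,ds\,s^{-1})=\sum_j\theta_{jj}\wedge(\theta'_{jj}-\theta_{jj})=\sum_j\theta_{jj}\wedge\theta'_{jj}.
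\]
The nonzero diagonal entries of $\theta$ and $\theta'$ are the roots $\alpha$ and $\alpha^\vee$, regarded as left invariant 1-forms. Thus $F=-\frac1{4\pi^2}\sum_\alpha\alpha\wedge\alpha^\vee$, which is the dualizing form of \cite{DvE}.
\end{rem}

\begin{cor}
For every nonzero integer $k$, the bundles $(G,kH)$ and $(G^\vee,kH^\vee)$ are T-dual.
\end{cor}

\begin{proof}
The form $kF$ satisfies Definition \ref{D:T}.
\end{proof}

\begin{cor}
Theorem \ref{T:Intro} holds for every reductive group whose root system is isomorphic to its dual. In particular, simple factors of type $B_2$, $F_4$ and $G_2$ may be allowed.
\end{cor}

\begin{proof}
The ADE hypothesis entered only in the first sentence of the proof of Lemma \ref{L:Matrix}. There it is enough that the two Cartan matrices agree after reordering the simple roots.
\end{proof}

\end{document}
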